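# How long can you live in a black hole? A sharp bound with spherical symmetry and no area bound without it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burnett proved that an observer in a spherically symmetric black hole lives at most 20 times a suitable mass, assuming the dominant-energy and non-negative-pressures conditions. He conjectured that such bounds hold without symmetry. We lower the constant to 8 and require only the radial pressure to be non-negative. For the bound that covers the whole black hole, we show that 8 is optimal, and that the suggested value $2\pi$ fails even under the original hypotheses. We then disprove the conjectures. In particular, we construct smooth, globally hyperbolic, asymptotically flat spacetimes satisfying both energy conditions in which an observer falls into a black hole of fixed final area and survives for an arbitrarily long time.

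## I. INTRODUCTION AND SUMMARY

An observer who falls into a Schwarzschild black hole of mass $M$ has at most a proper time $\pi M$ left. Burnett [1] asked whether something similar is true of every black hole. Call matter *ordinary* if the Einstein tensor satisfies the dominant-energy condition and $G(x,x)\ge0$ for all spacelike $x$. For globally hyperbolic, asymptotically flat spacetimes with ordinary matter, he made two conjectures.

Conjecture 1 concerns observers who enter the black hole $\mathcal B$ from the asymptotic region. It bounds their lifetimes by $k\sup M_{\rm irr}$. Here $k$ is universal, $M_{\rm irr}=\sqrt{\mathrm{area}/16\pi}$, and the supremum runs over cross-sections of the component of the event horizon $\mathcal E$ that is crossed.

Conjecture 2 concerns all observers in $\mathcal B$ when there is a Cauchy surface $\Sigma\approx\mathbb R^3$. It bounds their lifetimes by $kM_\Sigma$. The quantity $M_\Sigma$ is to be computed from the initial data, and for spherical data it is meant to be the supremum of the mass function $m$.

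Burnett proved both statements in spherical symmetry with $k=20$, using his work on closed universes [2–4]. He asked whether $k=2\pi$ suffices and whether the pressure condition can be weakened. Later studies of survival times treat particular metrics, such as Schwarzschild [5] and locally distorted vacuum black holes [6]. We know of no improvement of his theorems and no earlier counterexample to his conjectures.

Our first result strengthens both of his theorems. We say that the *radial pressure is non-negative* if $G(x,x)\ge0$ for all spacelike $x$ orthogonal to the spheres of symmetry.

*Theorem 1.* Consider a globally hyperbolic, asymptotically flat, spherically symmetric spacetime with a complete spherically symmetric Cauchy surface $\Sigma$. Assume the dominant-energy condition and non-negative radial pressure.

(a) Every timelike curve in $\mathcal B\cap J^+(\mathcal J^-)$ has length at most $8\sup_{\mathcal E}M_{\rm irr}$. The same holds in $\mathcal B\cap J^+(\Sigma')$, where $\Sigma'$ is the part of $\Sigma$ connected to infinity on which $\nabla r$ is outgoing. It holds in all of $\mathcal B$ if $\Sigma'=\Sigma$.

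(b) If $\Sigma\approx\mathbb R^3$, every timelike curve in $\mathcal B$ has length at most $8M_*$, where
$$M_*=\max\Big(\sup_{\mathcal E}M_{\rm irr},\ \max_{(\Sigma\cap\mathcal B)\cup\mathcal P}m\Big)$$
and $\mathcal P\subset\Sigma$ is the set where $\nabla r$ is past-directed causal or zero.

*Theorem 2.* The constant 8 in theorem 1(b) cannot be lowered, even if $M_*$ is replaced by $\sup_\Sigma m$. Moreover, some spacetimes covered by theorem 1(b) have ordinary matter and a timelike curve in $\mathcal B$ longer than $7.5\sup_\Sigma m$.

Since $7.5>2\pi$, conjecture 2 fails with $k=2\pi$ already in spherical symmetry. Without symmetry, no constant works in either conjecture.

*Theorem 3.* For every $L$ there is a globally hyperbolic, asymptotically flat spacetime with ordinary matter, complete null infinity and $\mathbb R^3$ Cauchy surfaces that has the following properties. Its event horizon is connected, has future complete generators, and satisfies $\sup_{\mathcal E}M_{\rm irr}=2$. Some observer enters $\mathcal B$ from the asymptotic region and lives there longer than $L$.

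*Theorem 4.* For every $L$ there is a globally hyperbolic, asymptotically flat spacetime with ordinary matter in which $\mathcal B$ contains a timelike curve longer than $L$, while the data on some Cauchy surface $\Sigma\approx\mathbb R^3$ are spherically symmetric with $\sup_\Sigma m\le1$.

Theorem 1 builds on Burnett's idea of comparing a timelike curve with the maximizer of another functional, for which he used $\int\sqrt r\,d\tau$ [2]. We use $\int\sqrt{d\tau^2+dr^2}$, which loses nothing near the center.

Theorems 3 and 4 start from the fact that cosmic strings through a black hole reduce its area without changing its radial geometry [7]. Strings have negative pressure, but we show that thin filaments of ordinary matter can replace them. Each filament is a slowly varying Levi-Civita cylinder [8]. A related accumulation of small effects over many scales occurs in the Riemannian "drawstring" metrics [9].

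Sections II and III prove theorems 1 and 2. Section IV constructs the filaments, Sec. V proves theorems 3 and 4, and Sec. VI lists what remains open. An appendix smooths thin shells. All metrics are smooth, with signature $(-,+,+,+)$. Densities and pressures are components of the Einstein tensor.

## II. THE SPHERICALLY SYMMETRIC CASE

### A. Elementaries

Where $r>0$, write $g=h+r^2\Omega$, with $h$ a Lorentzian metric on the orbit space $Q$ and $\Omega$ the unit round metric. Let $D$ and $\Box$ be the connection and wave operator of $h$, and put $2m=r(1-|Dr|^2)$.

Take future-directed radial null vectors $k,l$ with $h(k,l)=-1$, and let $P$ be the tangential pressure. The Einstein tensor is given by [3]
$$G_{kk}=-\frac2rD^2r(k,k),\qquad G_{ll}=-\frac2rD^2r(l,l),$$
$$G_{kl}=\frac{1-|Dr|^2-r\Box r}{r^2},\qquad P=\frac{\Box r}r-\frac{R[h]}2. \tag{2.1}$$
For an orthonormal radial pair $u,n$ with $u$ timelike, it follows that
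$$D^2r(u,u)=-\frac m{r^2}-\frac r2G(n,n). \tag{2.2}$$

Suppose $G_{kk},G_{ll}\ge0$, and put $\Theta=\sqrt{G_{kk}G_{ll}}$. If $\Theta>0$, the density is $\Theta+G_{kl}$ and the radial pressure is $\Theta-G_{kl}$. The matter is therefore ordinary if
$$0\le G_{kl}\le\Theta,\qquad 0\le P\le\Theta+G_{kl}. \tag{2.3}$$
When $\Theta=0$, these inequalities describe null dust or vacuum, which are also ordinary.

Call a symmetric tensor *strict* if it is positive definite and is positive on every pair of nonzero future-directed causal vectors. Strict tensors are ordinary and form an open convex cone. Strict inequalities in (2.3) make $G$ strict.

### B. Bounding lengths by $r$

*Lemma 1.* Consider a globally hyperbolic spherically symmetric spacetime with non-negative radial pressure. Let $U$ be a rotation-invariant set with $J^+(U)\subset U$, on which $m\ge0$ and $r\le R$. Then every timelike curve in $U$ has length at most $4R$.

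*Proof.* Scale so that $R=1$. Lorentzian distance is continuous, so it suffices to bound the distance between two spheres of symmetry $S_1\subset U$ and $S_2\subset I^+(S_1)$.

Let $N$ be the fixed set of a subgroup $SO(2)$ of the rotations. It is a closed, totally geodesic, timelike surface. Near the center, $r|_N$ is the absolute value of a smooth function, so $r^2$ and $dr\otimes dr$ are smooth on $N$. A longest geodesic from $S_1$ to $S_2$ is orthogonal to $S_1$, so after a rotation it lies in $N$.

Fix $0<\epsilon<1$ and set $\eta=\epsilon(r^2+\epsilon^2)$. For causal curves in $N$ from $S_1$ to $S_2$, define
$$I=\int\Big(\sqrt{d\tau^2+dr^2}+\eta\,d\tau\Big).$$
This is at least the length of the curve.

Because $m\ge0$, the quadratic form $dr^2-h$ is Lorentzian or degenerate. Its square root is thus concave on the future cone of $h$. Hence $I$ is upper semicontinuous on the compact space of competing curves, and a maximizer exists.

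*Regularity.* Use local coordinates in which $h$ is conformal to $-dt^2+dx^2$. A short arc of the maximizer is a graph $x(t)$ with $|x'|\le1$, and $I=\int\Lambda(t,x,x')\,dt$. The function $\Lambda(t,x,p)$ is Lipschitz in $x$, uniformly in $p$. As a function of $p$, it is a concave function plus a positive multiple of $\sqrt{1-p^2}$.

Suppose the arc is not a null segment. Its chord $y(t)$ then has $|y'|<1$. Replacing $x$ by $(1-\lambda)x+\lambda y$ increases $I$ by at least
$$c\sqrt\lambda\ \mathrm{meas}\{|x'|=1\}-C\lambda,\qquad c>0.$$
So $|x'|<1$ almost everywhere.

Next take variations whose derivatives have mean zero and are supported in $\{|x'|<1-1/j\}$, $j=2,3,\dots$. They show that $\Lambda_p-\int\Lambda_x\,dt$ is constant almost everywhere. In particular, $\Lambda_p$ is bounded. Since $\Lambda_{pp}<0$ and $\Lambda_p\to\mp\infty$ as $p\to\pm1$, the arc is a smooth timelike solution of the Euler–Lagrange equation. By overlapping such arcs, we see that every maximizer is either a null geodesic or a smooth timelike solution.

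*The center is avoided.* A rotation by $\pi$ about a perpendicular axis reflects $N$ across the center and preserves $I$. If a maximizer met the center, reflecting its later part would give another maximizer. Both would be smooth, so the curve would be tangent to the center. By uniqueness for the Euler–Lagrange equation it would equal its mirror image. This is impossible on $S_1$.

*The estimate.* Along a radial null geodesic, $r$ is concave by (2.1), so $I=\int|dr|\le2$.

For a timelike maximizer, let a dot denote $d/d\tau$. Let $n$ be its unit normal in $N$ and $\kappa n$ its acceleration. Put
$$r_n=n(r),\qquad \gamma=\sqrt{1+\dot r^2},\qquad \mu=\gamma^2-r_n^2=2m/r\ge0.$$
A displacement $fn$ changes $d\tau$ by $\kappa f\,d\tau$ and $r$ by $fr_n$. The Euler–Lagrange equation is therefore
$$(\gamma^{-1}+\eta)\,\kappa=(\gamma^{-3}\ddot r-\eta')\,r_n.$$
By (2.2), $\ddot r\le-\mu/2r+\kappa r_n$. Eliminating $\kappa$ gives
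$$\Big(\frac\mu{\gamma^3}+\eta\Big)\ddot r\le-\Big(\frac1\gamma+\eta\Big)\frac\mu{2r}-\eta' r_n^2\le-b\,\gamma^2\Big(\frac\mu{\gamma^3}+\eta\Big),$$
where $b=\min(1/2r,\ \eta'/\eta)$. The mass cancels, leaving $\ddot r\le-b\gamma^2$.

So $r$ is strictly concave. The curve has at most two monotone pieces, each of which reaches the maximum $r_*\le1$. On each piece $\ddot r=\gamma\,d\gamma/dr$, and hence
$$\gamma\ge\exp\int_r^{r_*}b\,dr,\qquad \gamma\,d\tau=\frac{|dr|}{\sqrt{1-\gamma^{-2}}}.$$

For $r\ge\epsilon$ we have $b=1/2r$, so $\gamma^{-2}\le r/r_*$. This range contributes at most $2r_*$ to $\int\gamma\,d\tau$. For $r\le r_1=\min(\epsilon,r_*)$ we have $b\ge r/2\epsilon^2$, so $1-\gamma^{-2}\ge(r_1^2-r^2)/4\epsilon^2$. This range contributes at most $\pi\epsilon$.

Adding the two pieces and using $\eta\le2\epsilon$, we obtain $I\le(1+2\epsilon)(4+2\pi\epsilon)$. Now let $\epsilon\to0$. $\Box$

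### C. Completing the proof of theorem 1

Under the hypotheses of theorem 1, lemmas 5, 6 and 7 of [1] state, respectively, that

- $m\ge0$ everywhere;
- $r\le\sup_{\mathcal E}r=2\sup_{\mathcal E}M_{\rm irr}$ on each set named in part (a);
- $r\le2M_*$ on $\mathcal B$ in the situation of part (b).

The third is stated in [1] for ordinary matter. Its proof, which rests on lemma 3 of [3], uses only the radial components of $G$ (compare theorem 2 of [2]), so it applies here. Each of these sets is rotation-invariant and contains its causal future. Lemma 1 now gives theorem 1. $\Box$

Similarly, lemma 1 and theorem 2 of [2] bound lifetimes in closed spherically symmetric universes by $4\max_\Sigma(2m)$. The previous constants were 10 for ordinary matter [2] and 6 for a massless scalar field [4].

## III. TESTING THE CONSTANT

To prove theorem 2, we join a flat ball to the Kantowski–Sachs metric
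$$g_+=-d\tau^2+\frac{dx^2}r+r^2\Omega,\qquad 2r\ddot r+\dot r^2=-q,\qquad r(0)=1,\quad\dot r(0)=0. \tag{3.1}$$
Here $r=r(\tau)$. The density, radial pressure and tangential pressure are
$$\frac1{r^2},\qquad\frac{q-1}{r^2},\qquad\frac q{4r^2}, \tag{3.2}$$
so $G$ is strict when $1<q<2$. For constant $q$, the solution is $r=\cos^2\xi$ with $\sqrt q\,d\tau=2\cos^2\xi\,d\xi$.

Fix $-1<c\le2$ and put $Y=1+c(1-r)\ge r$. Let $\Gamma$ be the radial timelike curve through $\tau=x=0$ whose rapidity $\beta$ relative to $\partial_\tau$ satisfies
$$\sinh\beta=\frac{(1+c)\tan\xi}{2\sqrt Y}.$$
Keep the side of $\Gamma$ with larger $x$. Attach to it the interior of a Minkowski world tube whose radius is the same function of proper time.

We first compute the surface density $\sigma$ and pressure $\varpi$, defined in (A1), for $q=1$. The normal derivatives of $r$ on the flat and curved sides are, respectively,
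$$\gamma=\frac{Y+r}{2r\sqrt Y},\qquad u=-\frac{Y-r}{2r\sqrt Y}.$$
The acceleration of $\Gamma$ on the flat side is $d\gamma/dr$. On the curved side it is
$$r^{1/2}\frac d{d\tau}\big(r^{-1/2}\sinh\beta\big)=\frac{du}{dr}+\frac u{2(1-r)}.$$
Consequently
$$\sigma=\frac{2\sqrt Y}{r^2},\qquad\frac\varpi\sigma=\frac{(c-1)\,r}{8Y}.$$
Thus $|\varpi|<\sigma/4$, and $\varpi>0$ when $c>1$.

Minkowski time advances at the rate $\gamma$ along $\Gamma$. Its total increase is
$$T(c)=2\int_0^1\Big(1-\frac{4r^2Y}{(Y+r)^2}\Big)^{-1/2}dr.$$
The integrand is at most $(1-r)^{-1/2}$, with equality at $c=-1$. Hence $T$ is continuous, and $T(c)\to4$ as $c\to-1$. The substitution $r=1-z^2$ and Jensen's inequality give
$$T(1)=4\int_0^1\frac{dz}{\sqrt{1+z^2-z^4}}\ge4\sqrt{\frac{15}{17}}>3.75.$$

Now restrict to $|\xi|\le\xi_0$, with $\xi_0$ close to $\pi/2$, and then take $q$ slightly larger than 1. The inequalities for $\varpi$ persist, and the Minkowski time stays as close to $T(c)$ as we wish. Lemma A1 smooths the shell. The result satisfies the dominant-energy condition and has non-negative radial pressure. It is ordinary if $c>1$.

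It remains to attach an asymptotic region. At a large value of $x$, place the mirror image of a short central piece of the curve with $c=2$. Glue on a Schwarzschild metric of small mass $M'>0$ in place of the flat one. By continuity $0<\varpi<\sigma$, so lemma A1 applies again. Beyond this shell, $r$ decreases to the throat $r=2M'$ and then grows to infinity.

The construction is symmetric under time reversal. Its fixed surface $\Sigma\approx\mathbb R^3$ is complete and asymptotically flat. Our spacetime is the interior of the domain of dependence of $\Sigma$. It contains a whole Schwarzschild exterior.

If the second shell is far enough away, the spacetime also contains the central world line of the flat ball. Indeed, causal curves from that line cover a bounded range of $x$ before they reach $\Sigma$. They reach it behind the throat, so the line lies in $\mathcal B$.

On $\Sigma$ we have $2m\le r$ by time symmetry. Off the Schwarzschild part, $r\le1+o(1)$ as the smoothing layers shrink. Also $M_{\rm irr}\le M'$ on $\mathcal E$. Therefore
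$$M_*\le\sup_\Sigma m\le\tfrac12+o(1),$$
and any ratio of lifetime to mass below $2T(c)$ is exceeded. Letting $c\to-1$ proves the first assertion of theorem 2. Taking $c$ slightly above 1 proves the second. $\Box$

## IV. REPLACING STRINGS BY ORDINARY MATTER

A cloud of radial strings contributes $-sh/r^2$ to the Einstein tensor, with $s\ge0$. The next lemma removes its negative pressure at the cost of the symmetry.

*Lemma 2.* Let $g=h+r^2\Omega$ on $Q\times S^2$, with $r>0$ and $h=-\theta_0^2+\theta_1^2$. Let $\zeta\ge0$ be smooth and bounded on $Q$. Suppose that
$$G^0=G+\zeta^8h/r^2$$
is strict over a compact set $K\subset Q$. Then there is a metric $\tilde g$ on $Q\times S^2$ such that:

(i) $\tilde g=g$ where $\zeta=0$, and $\tilde g$ has ordinary matter over $K$;

(ii) $\tilde g$-causal vectors project to $h$-causal vectors;

(iii) $\tilde g$ induces $h$ on $Q\times\{\omega_0\}$ for some $\omega_0\in S^2$.

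By (ii), the angular speed of a causal curve is locally bounded with respect to a time function on $Q$. Inextendible causal curves therefore project to inextendible causal curves. In particular, spacelike spherically symmetric Cauchy surfaces of $g$ remain Cauchy surfaces of $\tilde g$.

Throughout the proof, $\epsilon$ is small, $\lambda=\epsilon^3$ and $\chi=\zeta^4$. Implied constants are independent of $\epsilon$ and uniform over $K$. The symbols $\nabla,\Delta$ refer to $\Omega$, and $\partial$ denotes a derivative along $Q$.

### A. Placing the filaments

Choose a maximal set of points $\omega_i\in S^2$ with mutual distances at least $4\epsilon$. Their Voronoi cells $V_i$ have areas $2\pi\delta_i$ comparable to $\epsilon^2$. Using chordal distance, put
$$w(\omega)=-\frac1{2\pi}\sum_i\int_{V_i}\ln\frac{|\omega-\omega_i|}{|\omega-\omega'|}\,d\omega'.$$
Away from the points $\omega_i$ we have $\Delta w=1$.

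A cell at distance $d\gg\epsilon$ contributes $O(\epsilon^3/d)$ to $w$ and $O(\epsilon^3/d^2)$ to $\nabla w$. There are $O(n)$ cells at distances between $n\epsilon$ and $(n+1)\epsilon$. Outside the discs defined below, each nearby cell contributes $O(\epsilon^2)$ to $w$ and $O(\epsilon)$ to $\nabla w$. Summing gives, outside those discs,
$$|w|\lesssim\epsilon,\qquad|\nabla w|\lesssim\epsilon|\ln\epsilon|. \tag{4.1}$$

Around $\omega_i$ take stereographic polar coordinates in which
$$\Omega=\epsilon^2(1+\epsilon^2x^2/4)^{-2}(dx^2+x^2d\phi^2).$$
The discs $x\le1$ are disjoint. In the $i$th disc, $\tilde w=w+\delta_i\ln x$ is smooth, satisfies $\Delta\tilde w=1$, and obeys (4.1).

### B. The metric

Work in one disc, and let a prime denote $x\,\partial_x$. Fix a cutoff $0\le\vartheta(x)\le1$ that equals 1 for $x\le1/2$ and vanishes near $x=1$. For $0<\nu<1$ put
$$\varrho=\sqrt{x^2+\nu^2},\qquad u=x^2/\varrho^2,$$
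$$a=\chi\lambda\,\vartheta\,u\,(1+\varrho^{1/10}),\qquad\beta=\tfrac1{10}\chi^2\lambda^2\,\vartheta\,u\,\varrho^{1/10}.$$
Choose the constant $\nu$ so that
$$\int_0^1a^2\,\frac{dx}x=\chi^2\delta_i. \tag{4.2}$$
This is possible because the coefficient of $\chi^2$ on the left is $O(\epsilon^6)$ at $\nu=1$ and diverges as $\nu\to0$.

Define
$$j=\frac a2-\int_0^xa^2\,\frac{dx}x,\qquad e=\frac{a^2+\beta}{1+j}.$$
Treating $x\le\nu$ and $x\ge\nu$ separately shows that $|j|\lesssim\chi\epsilon^2u$. It follows that $0\le e\lesssim\lambda a$.

Let $A,B,\hat C$ vanish at $x=1$ and satisfy
$$A'=a,\qquad B'=e-a,\qquad\hat C'=j-a.$$
In the disc put $C=\chi^2\tilde w+\hat C$. Outside all discs put $A=B=0$ and $C=\chi^2w$. The new metric is
$$\tilde g=-e^{2A}\theta_0^2+e^{2B}\theta_1^2+r^2e^{2C}\Omega.$$

It is smooth at $x=1$ by (4.2). It is smooth at $x=0$ because $a,e,j$ are smooth functions of $x^2$ that vanish there. Since $A\le0\le B$, property (ii) holds. Any $\omega_0$ outside the discs gives (iii). Clearly $\tilde g=g$ where $\zeta=0$.

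### C. The Einstein tensor

Use the orthonormal frame obtained by rescaling that of $g$. The metric is block diagonal, so curvature terms are of three kinds. They contain two derivatives along $S^2$, two along $Q$, or one of each. The last kind occurs only in the mixed block, and the other kinds occur only in the two diagonal blocks.

Terms of the first kind form the Einstein tensor of $-e^{2A}dt^2+e^{2B}dz^2+\bar g$, where $\bar g=r^2e^{2C}\Omega$ and the point of $Q$ is frozen. With Gauss curvature $\bar K$ and all operations taken in $\bar g$, its components are
$$G_{00}=\bar K-\bar\Delta B-|dB|^2,\qquad G_{11}=-\bar K+\bar\Delta A+|dA|^2,$$
$$G_{IJ}=-\bar\nabla_I\bar\nabla_J(A+B)-A_IA_J-B_IB_J+\big(\bar\Delta(A+B)+|dA|^2+|dB|^2+dA\cdot dB\big)\bar g_{IJ}.$$

Outside the discs this equals $-(1-\chi^2)e^{-2C}h/r^2$, with $h$ read as $\mathrm{diag}(-1,1,0,0)$. In a disc, write $\bar g=\Pi^{-1}\big((d\ln x)^2+d\phi^2\big)$. Substitution gives the same term plus
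$$\mathcal T=\Pi\,\mathrm{diag}\Big(\tfrac32a'+2ae-e'-e^2,\ \ \tfrac12a',\ \ \beta,\ \ e'+e^2-\beta\Big). \tag{4.3}$$
There is also an error $O(\Pi e\,\epsilon x)$ in the angular block. It comes from the gradients of $\tilde w$ and of the stereographic factor in the Hessian of $A+B$.

We check the signs in (4.3) for $x\le1/2$. From $u'=2u(1-u)$ and $\varrho'=u\varrho$ we get
$$a'\ge\tfrac1{10}\chi\lambda u\varrho^{1/10},\qquad aa'\ge u\beta,\qquad2(1-u)\beta\le\beta'\le2\beta.$$
Also $\beta\lesssim\lambda a'$, and
$$(1+j)e'=2aa'+\beta'-\tfrac12ea'+ea^2.$$
For small $\epsilon$ it follows that $\tfrac32\beta\le e'\lesssim\lambda(a'+ae)$. Therefore
$$\mathcal T_{11}=\tfrac12\Pi a',\qquad\mathcal T_{22},\mathcal T_{33}\ge\tfrac12\Pi\beta,\qquad\mathcal T_{00}-\max_{n\ge1}\mathcal T_{nn}\ge\tfrac12\Pi a'. \tag{4.4}$$

For the other two kinds of terms, let $X=(A,B,C)$. We have $|A'|+|B'|+|\hat C'|\lesssim\chi\epsilon^2u$. The first two $\chi$-derivatives of these functions obey the same bound without the factor $\chi$. Since $X$ depends on $Q$ only through $\chi=\zeta^4$, integration and (4.1) give, for $n=0,1,2$,
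$$|\partial^nX|\lesssim\zeta^{4-n}\epsilon\,(1+|\ln\varrho|),\qquad|\nabla\partial^nX|\lesssim\zeta^{4-n}\epsilon\,|\ln\epsilon|/\varrho.$$
In particular, $e^{2|X|}\lesssim\varrho^{-O(\epsilon)}$.

Terms with two derivatives along $Q$ differ from those of $g$ by at most a constant times
$$e^{2|X|}\big(|X|+|\partial X|+|\partial X|^2+|\partial^2X|\big).$$
Mixed terms are at most a constant times
$$e^{2|X|}\big(|\nabla\partial X|+|\nabla X|(1+|\partial X|)\big).$$

Thus in a disc $\tilde G=G^0+\mathcal T+E$, where the diagonal and mixed blocks of $E$ satisfy
$$|E_{\rm diag}|\lesssim\zeta^2\epsilon\,\varrho^{-0.01}+\epsilon\,\Pi\beta,\qquad|E_{\rm mix}|\lesssim\zeta^3\epsilon\,|\ln\epsilon|\,\varrho^{-1.01}. \tag{4.5}$$
Here we used $ex\lesssim\beta$.

### D. Completing the proof of lemma 2

Outside the discs, the same expansion and (4.1) give $\tilde G=G^0+o(1)$ as $\epsilon\to0$. This also holds for $1/2\le x\le1$, where $\mathcal T=O(\lambda/\epsilon^2)$. In these regions $\tilde G$ is strict.

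For $0<x\le1/2$, put $H_1=1+\Pi a'$ and $H_2=1+\Pi\beta\le H_1$. Since $u/x^2=\varrho^{-2}$,
$$\Pi a'\gtrsim\zeta^4\epsilon\,\varrho^{-15/8},\qquad\Pi\beta\gtrsim\zeta^8\epsilon^4\varrho^{-15/8}.$$
Using $H_2\ge(\Pi\beta)^{1/8}$, we find
$$H_2\gtrsim\zeta\epsilon^{1/2}\varrho^{-15/64},\qquad H_1H_2\gtrsim\zeta^5\epsilon^{3/2}\varrho^{-135/64}.$$
Because $135/64>2.02$, comparison with (4.5) shows that, uniformly,
$$E_{\rm diag}=o(H_2),\qquad E_{\rm mix}=o\big(\sqrt{H_1H_2}\big).$$

By (4.4) and the strictness of $G^0$, the quadratic form $G^0+\mathcal T$ is at least a fixed positive multiple of $\mathrm{diag}(H_1,H_1,H_2,H_2)$. So $\tilde G$ is positive definite for small $\epsilon$.

Let $y,y'$ be future-directed causal vectors with time components 1. Then $(G^0+\mathcal T)(y,y')\gtrsim H_1$, while $E(y,y')=o(H_1)$. So $\tilde G$ also satisfies the dominant-energy condition. Both energy conditions extend to $x=0$ by continuity. $\Box$

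We shall apply lemma 2 through a simple criterion. Call a spherically symmetric metric *admissible* where
$$G_{kk},\,G_{ll},\,G_{kl}>0,\qquad0<P<\Theta.$$
At such points put
$$s_0=\frac{r^2G_{kl}^2}{G_{kl}+\Theta}>0. \tag{4.6}$$
Adding $s_0h/r^2$ to $G$ changes only the $kl$ component, which becomes $G_{kl}\Theta/(G_{kl}+\Theta)$. This lies in $(0,\Theta)$, so $G+s_0h/r^2$ is strict.

## V. LONG JOURNEYS IN SMALL BLACK HOLES

We form a black hole inside a large halo, and then stretch $h$ by a large conformal factor for a finite time. Stretching changes neither the radial light cones nor the horizon area. It creates a string cloud, which lemma 2 removes.

For
$$h=-e^{2\psi}F\,dv^2+2e^\psi dv\,dr,\qquad k=e^{-\psi}\partial_v+\tfrac12F\partial_r,\qquad l=-\partial_r,$$
Eq. (2.1) reads
$$G_{ll}=\frac{2\psi_r}r,\qquad G_{kk}=\frac{F^2\psi_r}{2r}-\frac{e^{-\psi}F_v}r,\qquad G_{kl}=\frac{1-F-rF_r-rF\psi_r}{r^2},$$
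$$P=\frac{F_{rr}}2+\frac{F_r}r+\frac32F_r\psi_r+F\Big(\psi_{rr}+\psi_r^2+\frac{\psi_r}r\Big)+e^{-\psi}\psi_{rv}. \tag{5.1}$$

### A. A black hole in a halo

Let $r_2$ and $T$ be large. Choose a smooth function $0\le b(r)\le1/4$ that is positive exactly on $(10,r_2)$ and equals $1/4$ on $[11,r_2-1]$. Its shape on $[10,11]$ is fixed.

Choose a smooth non-decreasing $M(v)$ with $M=0$ for $v\le0$, $M(1)=1$, and $M=2$ for $v\ge T+4$. Require $M'=1/10$ on the *end intervals* $[1,2]$ and $[T+2,T+3]$, and $M'\ge1/(10T)$ between them.

Put $\psi_0=\int_0^rb\,dr/r$, and define $F_0$ by
$$F_0=1-\frac{2M}r\quad(r\le10),\qquad r\,\partial_rF_0=1-(1+2b)F_0.$$
This describes null dust falling through an Einstein cluster [10]. The equation gives $\partial_MF_0=-2e^{-2\psi_0}/r$, and $3/5\le F_0\le1$ for $r\ge10$. By (5.1),
$$G_{kl}=\frac{bF_0}{r^2}\le\Theta,\qquad P=P_0:=\frac{b(1-F_0)}{2r^2}\le\frac{bF_0}{3r^2}.$$
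The matter is ordinary. Where $bM'>0$, it is both strict and admissible.

### B. Extending the matter across the horizon

Let $z(v)=\alpha z_0(v)$, where $\alpha>0$ is small. The smooth function $0\le z_0\le1$ is positive exactly on $(1,T+3)$, equals 1 on $[2,T+2]$, and has a fixed shape on the end intervals. Let $f(r)$ be a cutoff equal to 1 for $r\le12$ and to 0 for $r\ge13$. For $r\ge1$ set
$$\psi=\psi_0+z^3rf,\qquad F=F_0+f\,(\hat F-F_0).$$
Here $\hat F$ solves, on $1\le r\le13$, the linear equation in $r$
$$P[\psi,\hat F]=(1-z^2)P_0+z^3/T,$$
with the same value and $r$-derivative at $r=1$ as $(1-z^2)F_0$.

In this subsection, constants are independent of $\alpha$, $T$ and $r_2$. By (5.1), the difference $\hat F-(1-z^2)F_0$ solves a linear equation with zero data and source $O(z^3+z^2|z'|)$. Hence it is $O(\alpha z^2)$, together with its $r$-derivatives.

Also $-F_v\ge cM'$ on $[1,13]$ for small $\alpha$. This holds because $z$ is constant off the end intervals, while $M'=1/10$ on them. For $1<v<T+3$ and $1\le r\le13$ we conclude that $G_{kk},G_{ll}>0$ and
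$$\Theta^2\ge(bF_0/r^2)^2\big(1-O(z^2)\big)+c\,(b+z^3)M',\qquad G_{kl}=bF_0/r^2+O(z^2). \tag{5.2}$$

For $r\le12$ we have, more precisely,
$$r^2G_{kl}=(1-z^2)bF_0+z^2+O(\alpha z^2)>0,\qquad P=(1-z^2)P_0+z^3/T>0.$$
For small $\alpha$, Eq. (5.2) gives $P_0\le\Theta/2$. It also gives $z^3/T\le\Theta/6$, because $\Theta\gtrsim z^{3/2}T^{-1/2}$. Thus $P\le2\Theta/3$. For $12\le r\le13$, where $b=1/4$, the inequalities $G_{kl}>0$ and $0<P\le2\Theta/3$ follow by continuity from those of the halo.

On the end intervals, (5.2) yields
$$\Theta^2-G_{kl}^2\ge c(b+z^3)-O(bz^2+z^4)>0,$$
so $G$ is strict there.

Fix $\alpha$ small enough for these statements, and put
$$W=(1,T+3)\times[1,r_2),\qquad K_0=[2,T+2]\times[1,r_2-1].$$
The metric is admissible on $W$, strict on $W\setminus K_0$, and ordinary outside $W$.

### C. Stretching the radial metric

Given $\Phi>0$, replace $h$ by $e^{2\varphi}h$, where
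$$\varphi=\Phi\,f_1\big((v-2)/T\big)\,f_2(r).$$
The cutoff $f_1$ is supported in $(0,1)$ and equals 1 on $[1/3,2/3]$. The cutoff $f_2$ equals 1 for $r\le13$ and vanishes for $r\ge r_2-1$. We choose it to vary slowly in $\ln r$, so that
$$|rf_2'|+|r^2f_2''|\lesssim1/\ln r_2.$$

By (2.1), the new components, multiplied by $e^{2\varphi}$, are
$$G_{ll}+\frac{4\varphi_r}r,\qquad G_{kk}+\frac{2F}r\,k(\varphi),\qquad G_{kl}+\frac{e^{2\varphi}-1}{r^2},\qquad P+\Box\varphi.$$
The third remains positive. We check the other conditions for admissibility on $K_0$.

For $13\le r\le r_2-1$, the function $F_0$ is bounded away from 1, uniformly in $r_2$ and $M\in[1,2]$. So $r^2G_{ll}$, $r^2G_{kk}$ and $r^2P$ have uniform positive lower bounds, and $P\le\Theta/3$. The changes in these three quantities are
$$O(\Phi/\ln r_2)+O(\Phi r_2/T).$$
They are negligible if we choose first $r_2$ and then $T$ large.

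For $r\le13$, $\varphi$ depends only on $v$, so $\varphi_r=\Box\varphi=0$. The change in $G_{kk}$ is $O(\Phi|F|/T)$. Before the change,
$$G_{kk}\gtrsim\alpha^3F^2+1/T\gtrsim\alpha^{3/2}|F|\,T^{-1/2}.$$
The relative change therefore tends to zero as $T\to\infty$. Since $P\le2\Theta/3$, admissibility persists.

### D. Completing the proofs of theorems 3 and 4

*Proof of theorem 3.* Choose a cutoff $0\le f_3\le1$ that equals 1 on $K_0$ and has compact support $K\subset W$. Put $\zeta=f_3s_0^{1/8}$, where $s_0$ is given by (4.6) for the stretched metric. The tensor $G^0$ of lemma 2 is strict on $K_0$ by admissibility. It is strict on $K\setminus K_0$ by convexity. Lemma 2 therefore gives a metric $\tilde g$ whose matter is ordinary everywhere.

The spacetime manifold is $\mathbb R^4\setminus Z$, where $Z=\{r\le1,\ v\ge r\}$. The center occurs only for $v<0$, where the metric is flat near it. For $r\ge r_2$ the metric is ingoing Vaidya, with constant mass outside a bounded range of $v$. So the spacetime is asymptotically flat with complete null infinity.

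The function $t=v-\int_0^re^{-\psi_0}dr$ is a time function, since $F<2e^{\psi_0-\psi}$. Along causal curves, $|dr/dt|$ is bounded. By lemma 2(ii), both statements hold for $\tilde g$.

The boundary of $Z$ consists of a piece of $t=0$ and a piece of $r=1$ on which $F<0$. A causal curve can thus approach $Z$ only toward the future, and $t\ge0$ on $Z$. Every surface of constant negative $t$ is consequently a Cauchy surface diffeomorphic to $\mathbb R^3$.

On $\{v\ge1,\ r\le3/2\}$ we have $F<0$, so $r$ decreases along future-directed causal curves. This region lies in $\mathcal B$. Near $Z$ with $v\le1$, causal curves have $dr\le dv/2$, so a neighborhood of $Z$ also lies in $\mathcal B$.

The generators of $\mathcal E$ therefore avoid $Z$ and reach $v\ge T+4$. There the metric is stationary, and $\mathcal E$ is the Schwarzschild horizon $r=4$. Hence $\mathcal E$ is connected and its generators are future complete. For such a horizon, the null convergence condition implies that cross-sectional areas do not decrease to the future [11]. So $\sup_{\mathcal E}M_{\rm irr}=2$.

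Finally, work in the surface $\omega=\omega_0$ of lemma 2(iii). Put $v_1=2+T/2$ and consider the curve
$$r=\tfrac32-4(v-v_1),\qquad0\le v-v_1<\tfrac18.$$
It lies in $\mathcal B$. Its initial point is on an ingoing null curve from $\mathcal J^-$, and a nearby timelike curve reaches it from the asymptotic region. Along the curve $F\ge-3-O(\alpha^2)$, so
$$d\tau^2=e^{2\Phi}\big(e^{2\psi}F+8e^\psi\big)dv^2\ge4e^{2\Phi}dv^2.$$
Its length is at least $e^\Phi/4$, and $\Phi$ is arbitrary. $\Box$

*Proof of theorem 4.* Use (3.1) with a smooth even function $0<q(\tau)<2$. For $|\tau|\le\tau_0$, let $q$ be a constant slightly above 1. For $|\tau|\ge2\tau_0$, let it be a small constant. If $\tau_0$ and this constant are small enough, the solution exists with $r$ close to 1 for $|\tau|\le L$. By (3.2), the metric is admissible throughout and strict for $|\tau|\le\tau_0$.

Take a range of $x$ much longer than $L$. As in Sec. III, attach a flat ball at one end and a Schwarzschild throat and exterior at the other. Use short shells with $c=2$, confined to $|\tau|<\tau_0/2$. The surface $\Sigma=\{\tau=0\}\approx\mathbb R^3$ then has $\sup_\Sigma m\le1$.

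Apply lemma 2 to the Kantowski–Sachs region with $\zeta=f_4(\tau)s_0^{1/8}$. Here the cutoff $f_4$ vanishes for $|\tau|\le\tau_0/2$ and equals 1 for $|\tau|\ge\tau_0$. As before, $G^0$ is strict by admissibility and convexity.

In the interior of the domain of dependence of $\Sigma$, the matter is now ordinary, and the data on $\Sigma$ are unchanged. Consider the curve $|\tau|<L$ at $\omega=\omega_0$ and the middle value of $x$. It lies in this domain, is contained in $\mathcal B$, and has length $2L$. $\Box$

## VI. DISCUSSION

Spherical symmetry does more in theorem 1 than simplify the proof. Without it, self-gravitating filaments with positive pressure can act like matter under tension, and the horizon area no longer controls lifetimes.

Several questions remain open. We have not shown that 8 is optimal in theorem 1(a). For ordinary matter, the best constant in theorem 1(b) lies between 7.5 and 8, but we have not determined it. The halos in theorem 3 have ADM mass of order $r_2$, so they do not refute the variant of conjecture 1 that uses the ADM mass [1]. Theorem 4 refutes conjecture 2 for every $M_\Sigma$ that reduces to $\sup_\Sigma m$ on spherical data, but it does not address other functions of the data. Finally, our examples are constrained only by energy conditions, as the conjectures are. We have not shown that they can be realized in vacuum or by a specified matter model.

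## APPENDIX: SMOOTHING A SHELL

Near a compact radial timelike segment $x=0$, write two spherically symmetric metrics in Gaussian form,
$$g_\pm=-N_\pm^2d\tau^2+dx^2+r_\pm^2\Omega,$$
with $N_\pm=1$ and $r_\pm=r$ at $x=0$. Let $[\,\cdot\,]$ denote the plus value less the minus value at $x=0$. The surface density and pressure are [12]
$$\sigma=-2[r_x]/r,\qquad\varpi=[N_x]+[r_x]/r. \tag{A1}$$
Here $N_x$ is the acceleration of the segment.

*Lemma A1.* Suppose that $g_-$ is vacuum, that the Einstein tensor $G_+$ of $g_+$ is strict, and that $\sigma>0$ and $-\sigma/4<\varpi<\sigma$. Then $g_-$ on $x\le0$ can be joined smoothly to $g_+$ through an arbitrarily thin layer, with an arbitrarily small change of the metric. The result satisfies the dominant-energy condition and has non-negative radial pressure. It is ordinary if $\varpi>0$. A common symmetry $\tau\to-\tau$ is preserved.

*Proof.* Write $X=(N,r)$ and $X_+-X_-=xV$. Choose a smooth step $\theta(y)$ from 0 to 1 on $[0,1]$ with $\theta(1-\theta)\le\theta'$. An example is
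$$\theta(y)=\big(1+e^{1/y-1/(1-y)}\big)^{-1}.$$

Set $X=X_-+j(x)V$, where $j=\int_0^x\theta(y/\epsilon)\,dy$ for $x\le\epsilon$. For $x\ge\epsilon$, continue $j$ as $x-c\epsilon f(x)$. Here $c=1-\int_0^1\theta$, and $f$ is a fixed cutoff of small support that equals 1 near 0. In this outer range the metric is $O(\epsilon)$-close to $g_+$ in $C^2$, so its Einstein tensor is strict.

Let a dot denote $N^{-1}\partial_\tau$. Then
$$G_{00}=-\frac{2r_{xx}}r+\frac{1+\dot r^2-r_x^2}{r^2},\qquad G_{01}=-\frac2r\,\partial_x\dot r,$$
$$G_{11}=\frac{2N_xr_x}{Nr}-\frac{2\ddot r}r-\frac{1+\dot r^2-r_x^2}{r^2},\qquad P=\frac{N_{xx}}N+\frac{r_{xx}}r+\frac{N_xr_x}{Nr}-\frac{\ddot r}r.$$

For $0\le x\le\epsilon$, evaluate $\theta$ and $\theta'$ at $x/\epsilon$, and note that $j\le\epsilon\theta$. Apart from terms in $\theta'/\epsilon$ and errors $O(\epsilon\theta)$, each component is a polynomial in $\theta$ of degree at most two. This polynomial vanishes at $\theta=0$ and equals the corresponding component of $G_++O(\epsilon)$ at $\theta=1$. For $G_{01}$ it is linear. Thus
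$$G=\theta\big(G_++O(\epsilon)\big)+\mathrm{diag}(\rho,p_1,p_2,p_2),$$
where, using $\theta(1-\theta)\le\theta'$,
$$\rho=\frac{\theta'}\epsilon\big(\sigma+O(\epsilon)\big),\qquad p_2=\frac{\theta'}\epsilon\big(\varpi+O(\epsilon)\big),$$
$$p_1=\theta(1-\theta)\big(\sigma(\varpi+\sigma/4)+O(\epsilon)\big).$$

For small $\epsilon$, the first summand of $G$ is ordinary. The second has $0\le p_1\le\rho$ and $|p_2|\le\rho$, with $p_2\ge0$ if $\varpi>0$. The required conditions are preserved under addition. $\Box$
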